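\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm,enumerate,hyperref}
\usepackage[left=2.6cm,right=2.6cm,top=3cm,bottom=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hypo}[thm]{Hypothesis}
\newtheorem{prob}[thm]{Problem}
\def\G{\Gamma}
\def\K{\mathbf{K}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\m{\mathfrak{m}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\cdc}{B}
\DeclareMathOperator{\cay}{Cay}
\newcommand{\sg}[1]{\langle {#1}\rangle}
\title{Finite groups whose Cayley graphs are stable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
A graph is stable if all automorphisms of its direct product with $\K_2$ come from the two factors. Morris proved that abelian groups of odd order have no non-trivially unstable Cayley graphs, and this is known to fail for non-abelian groups. In this paper we determine all finite groups with this property. They are the groups of odd order whose subgroups of prime order are all normal, and the groups of order $2$, $4$ or $2p$, where $p\equiv 3\pmod 4$ is a prime. The main step is a criterion for the instability of Cayley graphs of arbitrary groups of odd order.
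\end{abstract}

\maketitle

\section{Introduction}

Let $\G$ be a finite simple graph with vertex set $V$. Its \emph{canonical double cover} $\cdc(\G)=\G\times\K_2$ is the graph on $V\times\{0,1\}$ in which $(x,0)$ is joined to $(y,1)$ whenever $x\sim y$ in $\G$. The automorphisms of $\G$ act on the first coordinate, and they commute with the involution
\begin{equation}\label{eq:beta}
\beta:(x,i)\mapsto(x,1-i).
\end{equation}
Following Maru\v{s}i\v{c} et al.~\cite{MSZ}, $\G$ is called \emph{stable} if $\aut(\cdc(\G))=\aut(\G)\times\sg{\beta}$, and \emph{unstable} otherwise. A graph is \emph{twin-free} if distinct vertices have distinct neighborhoods. An unstable graph is \emph{non-trivially unstable} if it is connected, non-bipartite and twin-free.

Since the work of Wilson~\cite{W}, much of the research on stability has concerned Cayley graphs. For a group $G$ and a set $S=S^{-1}\subseteq G\setminus\{1\}$, the \emph{Cayley graph} $\cay(G,S)$ has vertex set $G$ and edges $\{x,xs\}$, where $x\in G$ and $s\in S$. No non-trivially unstable Cayley graph exists when $G$ is
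\begin{itemize}
\item of odd prime order (Qin, Xia and Zhou~\cite{QXZ}),
\item cyclic of odd order (Fernandez and Hujdurovi\'c~\cite{FH}),
\item abelian of odd order (Morris~\cite{M}; see \cite{RWX} for digraphs).
\end{itemize}
Hujdurovi\'c, Mitrovi\'c and Morris~\cite{HMM} found all cyclic groups with this property. Further results on abelian groups of even order appear in \cite{By,HK,XZZ}. Commutativity cannot be dropped from the theorem of Morris, since there is an example over the non-abelian group of order $21$ (see \cite{M}). We know of no earlier result that identifies the right hypothesis, so the following problem has remained open.

\begin{prob}
Determine the finite groups that have no non-trivially unstable Cayley graph.
\end{prob}

We solve this problem by proving the following theorem.

\begin{thm}\label{main}
Let $G$ be a finite group.
\begin{enumerate}[{\rm (i)}]
\item If $|G|$ is odd, then $G$ has a non-trivially unstable Cayley graph if and only if some subgroup of $G$ of prime order is not normal.
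\item If $|G|$ is even, then $G$ has a non-trivially unstable Cayley graph if and only if $|G|>4$ and $|G|\ne 2p$ for every prime $p\equiv3\pmod4$.
\end{enumerate}
\end{thm}

Thus the theorem of Morris holds for $\Z_9\rtimes\Z_9$, and even for some non-nilpotent groups such as $\Z_7\rtimes\Z_9$. Case (i) rests on a description of the individual unstable graphs. A permutation $w$ of $V$ is an \emph{anti-automorphism} of $\G$ if $x\sim y$ is equivalent to $w(x)\sim w^{-1}(y)$ (see \cite{Ha,W}).

\begin{thm}\label{crit}
Let $\G$ be a connected twin-free graph, and let $G\le\aut(\G)$ be a vertex-transitive group of odd order. Then $\G$ is unstable if and only if $G$ normalizes a non-trivial permutation group $Q$ on $V$ with the following properties.
\begin{enumerate}[{\rm (a)}]
\item $Q$ has odd prime exponent $p$ and nilpotency class at most $2$.
\item $Q$ is generated by anti-automorphisms of $\G$, and $Q'\le\aut(\G)$.
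\item $Q/Q'$ is an irreducible $\F_pG$-module.
\end{enumerate}
\end{thm}

For prime power orders this becomes a single explicit condition.

\begin{cor}\label{pgroup}
Let $p$ be an odd prime, and let $\G$ be a connected twin-free vertex-transitive graph whose order is a power of $p$. Then $\G$ is unstable if and only if it has an anti-automorphism of order $p$ that centralizes a Sylow $p$-subgroup of $\aut(\G)$. If $\G=\cay(G,S)$, then $\G$ is unstable if and only if $hSh=S$ for some $h\in G$ of order $p$.
\end{cor}

Our setup resembles that of the classification of the unstable Rose Window graphs by Ahanjideh, Kov\'acs and Kutnar~\cite{AKK}. When the cyclic group acting on such a graph has odd order, they merge it with $\beta$ and recognize the double cover as a graph of the same class. They also decide stability by asking whether $\beta$ is central, and they study this question through normal subgroups. Here $\cdc(\cay(G,S))$ is a Cayley graph of $G\times\sg{\beta}$, a group whose only involution is $\beta$. No list of automorphism groups is available in this class, so we examine instead the subgroups of $\aut(\cdc(\G))$ normalized by $G\times\sg{\beta}$. The proof depends on the classification of finite simple groups through Proposition~\ref{LX}.

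\section{Preliminaries}

All groups are finite. Permutations act on the left, and $[x,y]=xyx^{-1}y^{-1}$. A group acts on its Cayley graphs by left multiplication. We write $O_p(H)$, $F(H)$ and $F^*(H)$ for the largest normal $p$-subgroup, the Fitting subgroup and the generalized Fitting subgroup of $H$. We use freely the solvability of groups of odd order, and the basic facts on coprime action and components (see \cite{Is}).

The first two results are needed for groups of order $2p$.

\begin{prop}[\cite{HMM}]\label{circ}
There is no non-trivially unstable circulant graph of order $n$ if and only if $n$ is odd, or $n<8$, or $n=2p$ for a prime $p\equiv3\pmod4$.
\end{prop}

\begin{prop}[{\cite[Sections 11 and 31]{Wi}}]\label{BW}
Let $p$ be a prime. A transitive group of degree $p$ is $2$-transitive or has a normal subgroup of order $p$. A primitive group of degree $2p$ is $2$-transitive unless $2p-1$ is a square.
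\end{prop}

The next three results concern groups of odd order.

\begin{prop}[\cite{Bu}]\label{PN}
Let $H$ be a group of odd order in which every subgroup of prime order is normal. Then $H$ is supersolvable, so $H'$ is nilpotent. If $H$ is a $p$-group and $\Omega=\{h\in H:h^p=1\}$, then every element of order $p$ in $H/\Omega$ is central.
\end{prop}

\begin{prop}[{\cite[Section 3.8]{Go}}]\label{quad}
Let a group of odd order act faithfully and irreducibly on a vector space over $\F_p$, where $p$ is odd. Then only the identity element satisfies $(x-1)^2=0$.
\end{prop}

\begin{prop}[{Baer, see \cite[Lemma 4.37]{Is}}]\label{Baer}
A group of odd prime exponent $p$ and class at most $2$ is a vector space over $\F_p$ under $x+y=xy[y,x]^{1/2}$. The commutator map is bilinear, and homomorphisms between such groups are linear.
\end{prop}

Note that $x+y=xy$ if $x$ and $y$ commute, and that every subspace containing the derived subgroup is a subgroup.

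Finally, we need two results on simple groups. We identify a non-abelian simple group $T$ with its group of inner automorphisms. The first result follows from the Borel--Tits theorem.

\begin{prop}[{\cite[Corollary 3.1.4]{GLS}}]\label{BT}
Let $T$ be a simple group of Lie type in characteristic $p$, let $T\le H\le\aut(T)$, and let $R\ne1$ be a $p$-subgroup of $T$. Then $F^*(N_H(R))=O_p(N_H(R))$.
\end{prop}

The second is the odd degree part of the classification, by Li and Xia, of the factorizations of almost simple groups with a solvable factor.

\begin{prop}[{\cite[Theorem 1.1]{LX}}]\label{LX}
Let $TX$ be an almost simple primitive group with socle $T$, where $X$ is a transitive subgroup of odd order. Then one of the following holds.
\begin{enumerate}[{\rm (a)}]
\item $T$ is an alternating group, $M_{11}$ or $M_{23}$.
\item $T=\mathrm{PSL}_n(q)$, and $X$ is transitive on the points of $\mathrm{PG}(n-1,q)$.
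\item $T=\mathrm{PSU}_3(8)$ or $\mathrm{PSU}_4(8)$, and the point stabilizers in $T$ are parabolic.
\item $T$ is a classical group in odd characteristic $p$, and $O_p(X\cap T)\ne1$.
\end{enumerate}
\end{prop}

To obtain this form from the tables in \cite{LX}, discard the factorizations in which the point stabilizer has even index. In characteristic $2$ only parabolic stabilizers remain. They give (b), (c) and $\mathrm{PSU}_4(2)\cong\mathrm{PSp}_4(3)$. In odd characteristic $p$, each remaining entry outside (a) and (b) places $X\cap T$ in a subgroup $B$ of a parabolic subgroup, and the $p$-part of the degree exceeds that of $|TX:T|\,|B:O_p(B)|$. Hence $X\cap O_p(B)\ne1$, which gives (d).

\section{On the canonical double covers of graphs of odd order}

\subsection{Two-fold automorphisms}\label{TF}
Let $\G$ be connected, non-bipartite and twin-free. Then $\cdc(\G)$ is connected, so $\aut(\cdc(\G))=A\rtimes\sg{\beta}$, where $A$ is the subgroup fixing both biparts. The elements of $A$ are the pairs $(f,f')$ of permutations of $V$ such that
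\[
x\sim y\iff f(x)\sim f'(y).
\]
These are the \emph{two-fold automorphisms} of $\G$ (see \cite{LMS}). As $\G$ is twin-free, $f$ determines $f'$. We therefore regard $A$ as a permutation group on $V$, on which $\beta$ acts by $f^\beta=f'$. The elements fixed by $\beta$ are the automorphisms of $\G$, and the elements inverted by $\beta$ are its anti-automorphisms. In particular, $\G$ is stable if and only if $\beta$ centralizes $A$ (compare \cite[Section~3]{AKK}).

A connected regular graph of odd order greater than $1$ is not bipartite. So this notation applies in Theorem~\ref{crit}, the one-vertex graph being trivial.

\subsection{Invariant subgroups}
In the next two lemmas, $G\le\aut(\G)$ is transitive of odd order. A subgroup of $A$ is called \emph{invariant} if it is normalized by $G\times\sg{\beta}$.

\begin{lem}\label{no2}
Every nilpotent invariant subgroup of $A$ has odd order.
\end{lem}
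\begin{proof}
Its Sylow $2$-subgroup is normalized by $G$. The orbits of this $2$-group thus have a common length, which divides $|V|$ and so equals $1$.
\end{proof}

The following argument is a standard reduction of Hall--Higman type.

\begin{lem}\label{minimal}
Let $Q$ be minimal among the invariant subgroups of odd order that are not centralized by $\beta$. Then $Q$ has properties {\rm (a)--(c)} of Theorem~\ref{crit}.
\end{lem}
\begin{proof}
The elements $q^{-1}q^\beta$, $q\in Q$, are inverted by $\beta$ and are not all trivial. They generate an invariant subgroup, which must be $Q$. As $Q$ is solvable, $Q'<Q$, so $\beta$ centralizes $Q'$. This proves (b).

The centralizer of $Q'$ in $Q\sg{\beta}$ is normal and contains $\beta$. Hence it contains $Q$, and $Q$ has class at most $2$. By minimality, $Q$ is a $p$-group. Since $p$ is odd, the solutions of $q^p=1$ form an invariant subgroup. This subgroup contains a non-trivial inverted element, so it equals $Q$, and (a) follows.

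Finally, $\beta$ inverts $Q/Q'$. A subgroup strictly between $Q'$ and $Q$ that is normalized by $G$ would therefore contradict minimality. This proves (c).
\end{proof}

\subsection{Groups of odd order acting on simple groups}

\begin{lem}\label{primepower}
A solvable group $X$ acting on a group $T\ne1$ normalizes a non-trivial subgroup of $T$ of prime power order.
\end{lem}
\begin{proof}
We use induction on $|X|$, the case $X=1$ being clear. Let $Y$ be a minimal normal subgroup of $X$, so $Y$ has prime power order. If $C_T(Y)\ne1$, apply induction to $X/Y$ acting on $C_T(Y)$. Otherwise $|T|$ is coprime to $|Y|$. For each prime, the $Y$-invariant Sylow subgroups of $T$ then exist and are conjugate under $C_T(Y)=1$. So there is exactly one, and $X$ normalizes it.
\end{proof}

\begin{lem}\label{simple}
Let $T$ be a non-abelian simple group, let $X\le\aut(T)$ have odd order, and let $b\in\aut(T)$ be an involution centralizing $X$. Let $\Lambda$ be a conjugacy class of non-trivial proper subgroups of $T$, and suppose that its stabilizer $X_1$ in $X$ is transitive on $\Lambda$. Then $X\sg{b}$ normalizes a subgroup of $T$ of prime power order that is not centralized by $b$.
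\end{lem}
\begin{proof}
Pass from $\Lambda$ to a primitive quotient $\Lambda'$ of the action of $TX_1$. Both $T$ and $X_1$ are transitive on $\Lambda'$, so Proposition~\ref{LX} applies. A point stabilizer $H$ in $T$ has odd index, so $H\ne1$. By primitivity, $\Lambda'$ may be identified with the class of $H$.

If $T\sg{b}$ acts on a set of odd size, then $b$ fixes a point. If $b$ also commutes with a transitive group on this set, then it fixes every point. It follows that
\begin{equation}\label{eq:class}
b\text{ does not preserve the $T$-class of }H.
\end{equation}
This excludes case (c) of Proposition~\ref{LX}. It also excludes $M_{11}$ and $M_{23}$, which have no outer automorphisms.

Let $T=A_n$. Then $X_1\le T$, and $H$ is a maximal subgroup of odd index. By \cite{LS}, either $n\ne6$ and $H$ is intransitive or imprimitive, or $n\in\{6,7,8\}$ and $H$ has index $15$. The first possibility contradicts \eqref{eq:class}. In the second, a Hall $\{3,5\}$-subgroup of $X_1$ has order $15$ or $45$, so $X_1$ has an element of order $15$. Then $n=8$, and this element has a centralizer of odd order in $S_8$, a contradiction.

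Suppose that case (b) holds and that $T$ is not alternating. The number of points of $\mathrm{PG}(n-1,q)$ is odd, so the argument leading to \eqref{eq:class} shows that $b\notin\mathrm{P\Gamma L}_n(q)$. Hence $n\ge3$ and $b$ is a polarity. A polarity of a finite projective space of dimension at least $2$ has an absolute point. As $X_1$ is transitive, all points are absolute, so $b$ is symplectic. Thus $n$ is even, and so is $q$, because the number of points is odd. Moreover, $(n,q)\ne(4,2)$, since $\mathrm{PSL}_4(2)\cong A_8$. Now $\mathrm{PSp}_n(q)X_1$ is an almost simple primitive group on the points. Its socle does not occur in Proposition~\ref{LX}, a contradiction.

Thus case (d) holds. Since $X_1\cap T=X\cap T$, the group $R_0=O_p(X\cap T)$ is non-trivial. It is normalized by $X\sg{b}$, and hence so is $R=O_p(N_T(R_0))$. As $p$ is odd, Proposition~\ref{BT} gives $R=F^*(N_{T\sg{b}}(R_0))$. Therefore $b$ does not centralize $R$.
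\end{proof}

\section{Proof of Theorem~\ref{crit}}

A non-trivial anti-automorphism of odd order is not fixed by $\beta$. So $\G$ is unstable if $Q$ exists. In view of Lemma~\ref{minimal}, the converse will follow once we show that $\G$ is stable under the following assumptions.

\begin{hypo}\label{hypo1}
$\G$ is connected and twin-free, $G\le\aut(\G)$ is transitive of odd order, and $\beta$ centralizes every invariant subgroup of $A$ of odd order.
\end{hypo}

\begin{lem}\label{L1}
Assuming Hypothesis~\ref{hypo1}, let $L$ be a component of $A$. Let $R/Z(L)$ be a subgroup of $L/Z(L)$ of prime power order that is normalized by the stabilizer of $L$ in $G\times\sg{\beta}$. Then $\beta$ centralizes $R$.
\end{lem}
\begin{proof}
The group $R$ is nilpotent. Its distinct conjugates under $G\times\sg{\beta}$ lie in distinct components, so they commute. They thus generate a nilpotent invariant subgroup, which has odd order by Lemma~\ref{no2}.
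\end{proof}

\begin{lem}\label{L2}
Assuming Hypothesis~\ref{hypo1}, $\beta$ centralizes every component $L$ of $A$.
\end{lem}
\begin{proof}
Put $T=L/Z(L)$. Suppose first that $L^\beta\ne L$. For $g\in G$, the element $\beta$ is a power of $g\beta$. So the stabilizer of $L$ in $G\times\sg{\beta}$ is $N_G(L)$. By Lemmas~\ref{primepower} and~\ref{L1}, $\beta$ centralizes a subgroup $R$ with $Z(L)<R\le L$. This is impossible, as $L\cap L^\beta\le Z(L)$.

Hence $\beta$ normalizes $L$. Suppose that it does not centralize $L$. As $L$ is perfect, $\beta$ induces an involution $b$ on $T$. Let $X\le\aut(T)$ be the group induced by $N_G(L)$. We shall find a class $\Lambda$ as in Lemma~\ref{simple}. That lemma then contradicts Lemma~\ref{L1}.

Let $E$ be the product of all components of $A$, and let $\Delta$ be an $E$-orbit on which $L$ acts non-trivially. The setwise stabilizer $G_\Delta$ is transitive on $\Delta$. Let $L=L_1,\ldots,L_k$ be the conjugates of $L$ under $G_\Delta$, and put $T_i=L_i/Z(L_i)$. For $v\in\Delta$, let $M_i(v)$ be the image of $E_v$ under the projection $E\to T_i$. The set $\Lambda_i=\{M_i(v):v\in\Delta\}$ is a conjugacy class of subgroups of $T_i$.

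Since $|\Delta|$ is odd, $L_v$ has odd index in $L$. Its image in $T$ is therefore a non-trivial normal subgroup of $M_1(v)$. If $M_1(v)=T$, then $L=L_vZ(L)$, and so $L=L'\le L_v$, contrary to the choice of $\Delta$. Thus $1<M_1(v)<T$.

It remains to show that the stabilizer of $L$ in $G_\Delta$ is transitive on $\Lambda_1$. We use an argument familiar from product actions (see \cite{PS}). Suppose otherwise, and let $\mathcal O$ be an orbit of $G_\Delta$ on the pairs $(L_i,M)$ with $M\in\Lambda_i$. For each $i$, it contains some but not all of the pairs with first entry $L_i$. The number of indices $i$ with $(L_i,M_i(v))\in\mathcal O$ is independent of $v$, because $G_\Delta$ is transitive. On the other hand, $E$ maps onto $T_1\times\cdots\times T_k$. So every tuple in $\Lambda_1\times\cdots\times\Lambda_k$ has the form $(M_1(v),\ldots,M_k(v))$. Our number thus takes both of the values $0$ and $k$, a contradiction.
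\end{proof}

We can now finish the proof. By Lemma~\ref{no2}, $F(A)$ has odd order, so $\beta$ centralizes it. By Lemma~\ref{L2}, $\beta$ centralizes $F^*(A)$. For $a\in A$, the element $a^{-1}a^\beta$ then centralizes $F^*(A)$, so it lies in $F(A)$. It has odd order and is both fixed and inverted by $\beta$, hence it is trivial. Thus $\G$ is stable, and Theorem~\ref{crit} is proved.

\begin{proof}[Proof of Corollary~\ref{pgroup}]
Let $\G$ be unstable, and apply Theorem~\ref{crit} to a transitive $p$-subgroup $G$ of $\aut(\G)$. A Sylow $p$-subgroup is one such group. The orbits of $Q$ have a common length dividing $|V|$, so $Q$ is a $p$-group. By (c), $Q/Q'$ is the trivial module of order $p$. Hence $Q$ is generated by an anti-automorphism of order $p$ that centralizes $G$.

If $G$ is regular and $\G=\cay(G,S)$, then the permutations centralizing $G$ are the maps $x\mapsto xh$. Such a map is an anti-automorphism if and only if $hSh=S$. The converse statements follow from Subsection~\ref{TF}.
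\end{proof}

\section{Proof of case (i) of Theorem~\ref{main}}

We begin with the construction.

\begin{lem}\label{L3}
Let $G$ be a group of odd order with a non-normal subgroup $H=\sg{h}$ of prime order $p$. Then $G$ has a non-trivially unstable Cayley graph.
\end{lem}
\begin{proof}
Choose $g\notin N_G(H)$, and put
\[
C=H\cup\{h^igh^i,\ h^ig^{-1}h^i:i\in\Z_p\},\qquad S=G\setminus C.
\]
Then $S=S^{-1}=hSh$ and $|C|\le3p$. In a group of order $3p$, every subgroup of order $p$ is normal. Hence $|G|\ge5p$ and $|S|>|G|/3$, so $S$ generates $G$. Thus $\cay(G,S)$ is connected and non-bipartite. It is unstable because $x\mapsto xh$ is an anti-automorphism.

It remains to show that the group $D=\{x\in G:xC=C\}$ is trivial. It is normalized by $h$, since $hCh=C$. If $h\in D$, then $HC=C=CH$. Then $C$ contains $H\cup HgH$, which has $p+p^2>3p$ elements. So $H\cap D=1$. If $D\ne1$, then the subgroup $DH\subseteq C$ has order at least $3p$. Hence $C$ is a group of order $3p$, and $g$ normalizes $H$, a contradiction.
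\end{proof}

For the converse we derive a contradiction from the following assumptions.

\begin{hypo}\label{hypo2}
$G$ has odd order, all its subgroups of prime order are normal, and $\G=\cay(G,S)$ is non-trivially unstable. The group $Q$ and the prime $p$ are as in Theorem~\ref{crit}. Furthermore,
\begin{quote}
$U$ is the orbit of the vertex $1$ under $Q$,\\[1ex]
$Y$ is the permutation group induced by $Q$ on $U$,\\[1ex]
$r:Q\to Y$ is the restriction map.
\end{quote}
\end{hypo}

We regard $Q$ and $Y$ as vector spaces by Proposition~\ref{Baer}. We write $g\cdot q=gqg^{-1}$ for the action of $G$ on $Q$. The eigenspaces of $\beta$ give a decomposition of $G$-modules
\[
Q=I\oplus Q',
\]
where $I$ is irreducible and consists of anti-automorphisms. The group $O_p(G)$ acts trivially on $I$, and so on $Q=\sg{I}$. By Proposition~\ref{PN}, $G'$ is nilpotent. Therefore
\begin{equation}\label{eq:derived}
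G'\text{ acts on }Q\text{ as a group of order coprime to }p.
\end{equation}

The set $U$ is a block for $G$, so it is a subgroup of $G$, and its order is a power of $p$. It acts on itself by left multiplication and normalizes $Y$. By \eqref{eq:derived}, it acts on $Q$ and on $Y$ as an abelian group. Let $\m$ be the augmentation ideal of $\F_pU$, and put
\[
\Omega=\{u\in U:u^p=1\}.
\]
Each subgroup of order $p$ in $U$ is normal in $G$, and hence central in $U$. Thus $\Omega$ is a non-trivial elementary abelian normal subgroup of $G$. It centralizes both $Q$ and $U$.

Let $K$ be the kernel of the action of $YU$ on the $\Omega$-orbits in $U$, and put $N=Y\cap K$. An element of $K$ commutes with $\Omega$, so it acts on each of these orbits as an element of $\Omega$. Hence $K$ is elementary abelian.

\begin{lem}\label{L4}
Assuming Hypothesis~\ref{hypo2}, $Z(Y)\le\Omega$. If $U\ne\Omega$, then $p=3$ and the following hold.
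\begin{enumerate}[{\rm (i)}]
\item $\m Y\le N$ and $\m^2Y\le Z(Y)$.
\item There are $u\in U$ and $y\in Y$ such that $[(u-1)y,y]\ne1$, and $(u-1)n=[y,n]$ for all $n\in N$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $Y_0\le Y$ be a normal subgroup of the $p$-group $YU$ such that $Y_0\not\le K$. Choose $y\in Y_0\setminus K$ with $yK$ central in $YU/K$. On the set $U/\Omega$, the element $y$ commutes with the left multiplications. So it acts as right multiplication by an element $u\Omega$ of order $p$. By Proposition~\ref{PN}, $u\Omega$ is central in $U/\Omega$. Hence $u=ky$ for some $k\in K$.

Write $K$ additively, with $y$ acting by conjugation. As $y^p=1$, we have
\[
u^p=(1+y+\cdots+y^{p-1})k=(y-1)^{p-1}k.
\]
The element $(y-1)k=yuy^{-1}u^{-1}$ lies in $Y$, and it is congruent to $-(u-1)y$ modulo $Y'$. Since $u^p\ne1$ and $Y$ has class at most $2$, it follows that
\begin{equation}\label{eq:cube}
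p=3\quad\text{and}\quad u^3=[(u-1)y,y]\ne1.
\end{equation}

In particular, $y\notin Z(Y)$. So we cannot take $Y_0=Z(Y)$, which means that $Z(Y)\le K$. An element of $Z(Y)$ thus agrees at some point with an element of $\Omega$. Both commute with the transitive group $Y$, so they are equal. This proves $Z(Y)\le\Omega$. Consequently $Y'\le N$, and $U$ centralizes $Y'$. Therefore
\begin{equation}\label{eq:adjoint}
[(v-1)x,x']=[x,(v^{-1}-1)x']\quad\text{for all }v\in U\text{ and }x,x'\in Y.
\end{equation}

Suppose that $\m Y\not\le N$, and take $Y_0=\m Y+Y'$. Modulo $Y'$, we can write $y=\sum_i(v_i-1)y_i$ with $v_i\in U$ and $y_i\in Y$. Since $uK=yK$ is central, the elements $n_i=(u-1)y_i$ and $(v_i^{-1}-1)y$ lie in the abelian group $N$. As $U$ acts on $Y$ as an abelian group, \eqref{eq:adjoint} gives
\[
[(u-1)y,y]=\prod_i[(v_i-1)n_i,y]=\prod_i[n_i,(v_i^{-1}-1)y]=1.
\]
This contradicts \eqref{eq:cube}, so $\m Y\le N$. Now \eqref{eq:adjoint} shows that $\m^2Y\le Z(Y)$, and (i) follows.

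If $U\ne\Omega$, we may take $Y_0=Y$. Then \eqref{eq:cube} holds. Also, $u$ and $y$ act in the same way on $N$, because $K$ is abelian. This proves (ii).
\end{proof}

Let $J=r^{-1}(Z(Y))$, so that $r$ restricts to a linear map $J\to\Omega$. Let $s\in S$, and suppose that both $q$ and $s^{-1}\cdot q$ lie in $J$. Then $q(1)=r(q)$ and $q(s)=s\,r(s^{-1}\cdot q)$. Considering the edge $\{1,s\}$, we obtain
\begin{align}
r(q)\,s\,r(s^{-1}\cdot q)&\in S\quad\text{if }q\in I,\label{eq:anti}\\
r(q)^{-1}s\,r(s^{-1}\cdot q)&\in S\quad\text{if }q\in Q'.\label{eq:auto}
\end{align}
We shall show that $SZ=S$ for a subgroup $Z\ne1$. Then also $ZS=S$, so the vertices in $Z$ have the same neighborhood. This is the desired contradiction.
\medskip

\noindent{\bf Case~1.} $U=\Omega$.
\medskip

The transitive group $Y$ centralizes the regular abelian group $\Omega$, so $Y=\Omega$. Thus $J=Q$ and $r(I)=\Omega$. Let $s\in S$. As $s$ normalizes every subgroup of $\Omega$, there is $c\in\F_p^*$ such that $s^{-1}\omega s=\omega^c$ for all $\omega\in\Omega$. By \eqref{eq:anti},
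\[
s\,r\big((c+s^{-1})q\big)\in S\quad\text{for all }q\in I.
\]
Both $c$ and $s$ have odd order, so $-c$ is not an eigenvalue of $s^{-1}$ on $I$. Hence $c+s^{-1}$ is invertible, and $s\Omega\subseteq S$. Thus $S\Omega=S$.
\medskip

\noindent{\bf Case~2.} $U\ne\Omega$.
\medskip

Now $p=3$, so $\Omega$ is central in $G$. Take $u$ and $y$ as in Lemma~\ref{L4}(ii), and put $z=[(u-1)y,y]$. Then $1\ne z\in\Omega$. We show that $sz\in S$ for every $s\in S$.

Fix $s\in S$, and let $D$ be the stabilizer of the set $S\cap s\Omega$ under multiplication by $\Omega$. All elements of $s\Omega$ act on $Q$ in the same way. So \eqref{eq:auto} gives
\begin{equation}\label{eq:D1}
r\big((s^{-1}-1)Q'\big)\le D.
\end{equation}
Since $1+s^{-1}$ is invertible on $I$, \eqref{eq:anti} gives
\begin{equation}\label{eq:D2}
r(J_0)\le D\quad\text{for every $s$-invariant subspace }J_0\le I\cap J.
\end{equation}

Suppose that $z\notin D$. Choose a linear map $\chi:\Omega\to\F_3$ with $\chi(D)=0$ and $\chi(z)\ne0$. Define an alternating form on $I$ by
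\[
\phi(w,w')=\chi\big(r([w,w'])\big).
\]
It is invariant under $U$, and also under $s$ by \eqref{eq:D1}. Its radical $I^\perp$ is therefore a module for $M=\sg{U,s}$. By Lemma~\ref{L4}(i), $\m^2I\le I^\perp$. By Proposition~\ref{quad}, $U$ acts trivially on every $M$-composition factor of $I/I^\perp$. The same then holds for the normal subgroup $R=[M,U]$ of $M$. By \eqref{eq:derived}, $R$ acts coprimely, so
\[
I=I_0\oplus[I,R],\quad\text{where }I_0=C_I(R)\text{ and }[I,R]\le I^\perp.
\]

The subspace $I_0$ is $M$-invariant, and on it $s$ commutes with $u$. Hence \eqref{eq:D2} applies to $J_0=(u-1)^2I_0$. Choose $w\in I$ with $r(w)\equiv y$ modulo $Y'$, and let $w_0$ be its component in $I_0$. The element $n=(u-1)r(w_0)$ lies in $N$. Using \eqref{eq:D2} and Lemma~\ref{L4}(ii), we find
\[
0=\chi\big((u-1)n\big)=\chi([y,n])=\phi\big(w,(u-1)w_0\big)=\phi\big(w,(u-1)w\big)=-\chi(z).
\]
This is a contradiction. Hence $z\in D$ and $sz\in S$. Thus $S\sg{z}=S$, and case (i) is proved.

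\section{Proof of case (ii) of Theorem~\ref{main}}

Most groups of even order are handled by an elementary construction.

\begin{lem}\label{L5}
Let $|G|>4$ be even and not twice a prime. Then $G$ has a non-trivially unstable Cayley graph.
\end{lem}
\begin{proof}
We first find a proper subgroup $M$ of even order at least $4$. If $4$ divides $|G|$, take a subgroup of order $4$. Otherwise $G$ has a normal subgroup of odd order and index $2$. An involution centralizes or inverts some element of prime order in this subgroup, and together they generate a suitable $M$.

Let $t\in M$ be an involution, and put $S=(G\setminus M)\cup\{t\}$. In $\cay(G,S)$, each coset $xM$ induces a perfect matching, and distinct cosets are completely joined. So the graph is connected, non-bipartite and twin-free. For $x\in M\setminus\{1,t\}$, the distinct transpositions $(1\ \,x)$ and $(t\ \,xt)$ form a two-fold automorphism. Hence the graph is unstable.
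\end{proof}

Every Cayley graph of order at most $4$ is a circulant. Every circulant of order $2p$ is also a Cayley graph of the dihedral group of order $2p$, which acts regularly on $\Z_{2p}$ by the maps $x\mapsto x+2$ and $x\mapsto1-x$. In view of Proposition~\ref{circ} and Lemma~\ref{L5}, the next lemma completes the proof of case (ii).

\begin{lem}\label{L6}
Let $p\equiv3\pmod4$ be a prime, and let $\G$ be a connected, non-bipartite, twin-free Cayley graph of the dihedral group of order $2p$. If $\G$ is not a circulant, then it is stable.
\end{lem}
\begin{proof}
Label the vertices $a_i,b_i$, $i\in\Z_p$, so that for suitable $R,X\subseteq\Z_p$,
\[
a_i\sim a_j\iff b_i\sim b_j\iff j-i\in R,\qquad a_i\sim b_j\iff j-i\in X.
\]
Here $R=-R$, $0\notin R$, and both sets are non-empty. Let $P$ be the group generated by the automorphism that adds $1$ to all subscripts. Let $\tau$ be the automorphism interchanging each $a_i$ with $b_{-i}$. If $X=2c-X$ for some $c$, then interchanging each $a_i$ with $b_{i+c}$ is an automorphism centralizing $P$, and $\G$ is a circulant. Hence
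\begin{equation}\label{eq:asym}
X\ne c-X\quad\text{for all }c\in\Z_p.
\end{equation}

Let $f\in N_A(P)$. Then $f$ and $f^\beta$ permute the two $P$-orbits, and they act on the subscripts by affine maps with a common multiplier $e$. If just one of them interchanges the two orbits, then $X$ is a translate of $eR$, contrary to \eqref{eq:asym}. So, after multiplying by $\tau$ if necessary, both fix the two orbits. If $f(a_i)=a_{ei+c}$ and $f^\beta(a_i)=a_{ei+c'}$, then $R=eR+c'-c$. Summing the elements of both sides gives $c=c'$. The same holds for the vertices $b_i$. Thus $N_A(P)\le\aut(\G)$.

By \eqref{eq:asym}, an automorphism with multiplier $1$ cannot interchange the two orbits. Also, $X$ is fixed by no non-trivial translation. Hence $C_A(P)=P$, and so $P$ is a Sylow subgroup of $A$. Let $B$ be the normal closure of $P$ in $A$. Then $B^\beta=B$, and $A=BN_A(P)$ by the Frattini argument. It remains to show that $\beta$ centralizes $B$. Below, $\chi$ is a non-trivial character of $\Z_p$, and $\chi(R)=\sum_{i\in R}\chi(i)$.
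\medskip

\noindent{\bf Case~1.} $B$ is intransitive.
\medskip

The group $B$ is generated by $p$-elements and normalized by $\tau$. By Proposition~\ref{BW}, either $B=P$, and we are done, or $B$ is $2$-transitive on both orbits of $P$. In the latter case, the number of vertices $a_k$ adjacent to both $a_i$ and $a_j$ is the same for all $i\ne j$. As $R=-R$, it follows that $\chi(R)$ is real and $\chi(R)^2$ is an integer. The only quadratic subfield of the $p$-th cyclotomic field is $\mathbb Q(\sqrt{-p})$. So $\chi(R)$ is rational, and $R=\Z_p\setminus\{0\}$. Now each vertex is its own unique non-neighbor in its orbit. Hence $f^\beta=f$ for all $f\in B$.
\medskip

\noindent{\bf Case~2.} $B$ is primitive.
\medskip

Since $2p-1\equiv5\pmod8$ is not a square, $B$ is $2$-transitive by Proposition~\ref{BW}. So the number of common neighbors of $a_i$ and $b_j$ is constant. This number is twice the number of ways to write $j-i$ as an element of $R$ plus an element of $X$. Thus $\chi(R)\chi(X)=0$. This is impossible, since $R$ and $X$ are non-empty proper subsets of $\Z_p$.
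\medskip

\noindent{\bf Case~3.} $B$ is transitive and imprimitive.
\medskip

As $B$ has no subgroup of index $2$, the blocks have size $2$. Let $\varphi$ be the permutation interchanging the two vertices of every block. It centralizes $B$. Let $E_+$ and $E_-$ be its eigenspaces in $\mathbb C^V$, both of dimension $p$.

The space $E_+$ is the permutation module on the blocks. By Proposition~\ref{BW}, its irreducible constituents have degree $1$ or $p-1$. The module $E_-$ is induced from a character of order $2$ of a block stabilizer. The linear characters of $B$ have odd order, so $E_-$ has no constituent of degree $1$. Hence it has none of degree $p-1$ either.

The adjacency matrix of $\G$ intertwines the actions $f$ and $f^\beta$ of $B$, and the above statements on degrees hold for both actions. So the matrix preserves $E_+$ and $E_-$, that is, $\varphi\in\aut(\G)$. This contradicts $C_A(P)=P$.
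\end{proof}

\end{document}
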